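\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title[]{The Mazur--Ulam theorem for Fr\'echet metrics and concave $F$-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a surjective isometry from a locally convex space with a
Fr\'echet metric $\sum 2^{-n}p_n(x-y)/(1+p_n(x-y))$ onto any metric linear
space is affine, with no restriction on the separating sequence of
seminorms $p_n$. More generally, this holds for every concave $F$-norm on a
locally pseudoconvex space. This extends a theorem of Rolewicz from locally
bounded spaces to a class which contains all Fr\'echet spaces. The result is
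local: an isometry from a connected open subset of such a space onto an open
subset of a metric linear space is the restriction of an affine
homeomorphism. We also prove that the Mazur--Ulam theorem holds for a generic
$F$-norm, in the sense of Baire category, on every Fr\'echet space.
\end{abstract}

\maketitle

\section{Introduction}
How much of the linear structure of a metric linear space can be recovered
from its distances is one of the oldest questions in functional analysis. For
real normed spaces all of it can, since surjective isometries are affine by
the theorem of Mazur and Ulam \cite{mu}. The problem of extending this theorem
to $F$-spaces goes back to Banach's book \cite{b}; see
\cite[Chapter 9]{rbook}. In this paper we solve it for Fr\'echet spaces with
the metric by which they are usually defined, namely
\begin{equation}\label{fre}
d(x,y)=\sum_{n=1}^{\infty}2^{-n}\frac{p_n(x-y)}{1+p_n(x-y)},
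\end{equation}
where $(p_n)$ is a separating sequence of seminorms.

The earlier positive results are of two kinds. Those of the first kind
restrict the space and allow any invariant metric. Charzy\'nski \cite{ch}
treated finite-dimensional spaces (see also Wobst \cite{wo}), and Mankiewicz
\cite{m2,m3} treated Montel spaces and locally convex spaces with a strong
form of the Krein--Milman property. Those of the second kind restrict the
metric. The main one is the theorem of Rolewicz \cite{r}: a surjective
isometry between locally bounded spaces with concave $F$-norms is affine. See
\cite{dh} for a related result, and \cite{aac} for recent work on
non-surjective isometries in the locally bounded setting. The theorems of
Mankiewicz and Rolewicz do not apply to $C(\mathbb R)$ or
$L^1_{\mathrm{loc}}(\mathbb R)$, which are not locally bounded and contain
bounded closed convex sets without extreme points. As far as we know, the
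problem for the metric (\ref{fre}) on a general Fr\'echet space has remained
open.

We show that local boundedness in the theorem of Rolewicz can be weakened to
local pseudoconvexity, which holds in every Fr\'echet space and in every
locally bounded space. No concavity or pseudoconvexity is required of the
target space, and the isometry need only be defined on a connected open set.
For normed spaces the last point is due to Mankiewicz \cite{m1}. We make no
claim about arbitrary invariant metrics, and our method does not apply to the
space of measurable functions (Example \ref{l0}).

In Section \ref{lem} we prove the fixed point lemma on which the paper rests.
We start from the reflection argument of Vogt \cite{vo} and V\"ais\"al\"a
\cite{v}, which doubles the displacement of a midpoint. In a normed space this
gives a contradiction at once. For the metric (\ref{fre}) doubling a vector
may leave its length almost unchanged, even in an arbitrarily small ball. We
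therefore carry a whole chain of points through the iterated reflections. At
some stage doubling changes none of the distances in the chain appreciably,
and concavity then forces its ends to be close together. The localization to
an intersection of two balls, with reflections in the target pulled back to
the domain, is adapted from Hatori \cite[Lemma 2.2]{h}.

In Section \ref{ext} we prove the extension theorem. In Section \ref{app} we
apply it to Fr\'echet spaces and to groups of invertible elements in
topological algebras. In Section \ref{gen} we consider generic $F$-norms.

All linear spaces are real, and complex spaces are regarded as real ones.
Completeness is never used. A {\it metric linear space} is a topological
vector space whose topology is given by a translation invariant metric $d$. An
{\it $F$-seminorm} is a function $q:X\to[0,\infty)$ such that
\[
q(x+y)\le q(x)+q(y),\qquad q(tx)\le q(x)\quad(|t|\le1),\qquad
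\lim_{t\to0}q(tx)=0.
\]
It is an {\it $F$-norm} if it vanishes only at $0$. An $F$-norm $\|\cdot\|$
makes $X$ a metric linear space with the metric $\|x-y\|$. It is {\it concave}
if $t\mapsto\|tx\|$ is concave on $[0,\infty)$ for every $x$. For
$0<\alpha\le1$ an {\it $\alpha$-seminorm} is an $F$-seminorm $p$ with
$p(tx)=|t|^{\alpha}p(x)$. We call $X$ {\it locally pseudoconvex} if its
topology is defined by a sequence of $\alpha_j$-seminorms $p_j$, where
$\alpha_j$ may depend on $j$. Metrizable locally convex spaces have this
property, and so do locally bounded spaces by the Aoki--Rolewicz theorem
(cf.\ \cite[Chapter 3]{rbook}). The closed ball with center $x$ and radius $r$
is denoted by $B(x,r)$.

\section{Lemmata}\label{lem}
We first isolate the property of the $F$-norm which is needed. For $\delta>0$
we say that a vector $x$ is {\it $\delta$-flat} if $\|2x\|\le\|x\|+\delta$.

\begin{definition}\label{taut}
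An $F$-norm on $X$ is {\it taut} if for every $\eta>0$ there is
$\varepsilon>0$ with the following property. For every positive integer $n$
there is $\delta>0$ such that $\|z_n-z_0\|\le\eta$ whenever
$z_0,\dots,z_n\in X$ satisfy
\begin{equation}\label{chain}
\begin{gathered}
\|z_i-z_{i-1}\|\le\varepsilon\qquad(1\le i\le n),\\
z_j-z_i\ \text{is $\delta$-flat}\qquad(0\le i<j\le n).
\end{gathered}
\end{equation}
\end{definition}

Note that $\varepsilon$ does not depend on $n$, while $\delta$ may.

\begin{lemma}\label{concave}
A concave $F$-norm on a locally pseudoconvex space $X$ is taut.
\end{lemma}
\begin{proof}
For every $x\in X$ and $t\ge2$ concavity gives
\begin{equation}\label{slope}
\|tx\|\le\|2x\|+(t-2)(\|2x\|-\|x\|).
\end{equation}
Let $\eta>0$. There are continuous $\alpha_j$-seminorms $p_1,\dots,p_l$ such
that $\max_jp_j(x)\le1$ implies $\|x\|\le\eta$. Choose $\varepsilon>0$ such
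that $\|x\|\le3\varepsilon$ implies $\max_jp_j(x)\le1$. Given $n$, choose
$t\ge2$ with $t^{\alpha_j}\ge n$ for $1\le j\le l$, and put
$\delta=\varepsilon/t$.

Suppose that $x$ is $\delta$-flat and $\|x\|\le\varepsilon$. By (\ref{slope})
we have $\|tx\|\le2\varepsilon+t\delta=3\varepsilon$, so
\[
p_j(x)=t^{-\alpha_j}p_j(tx)\le\frac1n\qquad(1\le j\le l).
\]
If (\ref{chain}) holds, then this applies to each of the $n$ vectors
$z_i-z_{i-1}$. Hence $p_j(z_n-z_0)\le1$ for $1\le j\le l$, and
$\|z_n-z_0\|\le\eta$.
\end{proof}

The next lemma gives sufficient conditions which do not involve concavity.

\begin{lemma}\label{other}
An $F$-norm is taut in each of the following cases.
\begin{enumerate}
\item
Its closed balls are convex.
\item
There are arbitrarily small $r>0$ such that
$\sup\{\|x\|:\|2x\|\le r\}<r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta>0$. In the first case put $\varepsilon=\eta/2$ and
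$\delta=\varepsilon/n$, and assume (\ref{chain}). The vector $z_i-z_0$ is the
midpoint of $2(z_i-z_{i-1})$ and $2(z_{i-1}-z_0)$, so
\[
\|z_i-z_0\|\le\max\{\varepsilon,\|z_{i-1}-z_0\|\}+\delta.
\]
By induction $\|z_n-z_0\|\le\varepsilon+n\delta=\eta$.

In the second case take such an $r$ with $r\le\eta$, and let $s<r$ be the
corresponding supremum. Put $\varepsilon=\delta=(r-s)/2$ and assume
(\ref{chain}). If $\|z_{i-1}-z_0\|\le s$, then
$\|2(z_i-z_0)\|\le s+\varepsilon+\delta=r$, so $\|z_i-z_0\|\le s$. By
induction $\|z_n-z_0\|\le s<\eta$.
\end{proof}

We now prove the fixed point lemma. The passage from $g$ to
$g^{-1}\circ\psi\circ g$ in its proof is the step taken from \cite{vo,v}.

\begin{lemma}\label{fix}
Let $X$ be a linear space with a taut $F$-norm and let $a\in X$. Let $L$ be a
subset of $X$ such that $-L=L$ and $B(0,2\|a\|)\subset L$. If $g$ is an
isometry from $L$ onto $L$ which maps the set $\{a,-a\}$ onto itself, then
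$g(0)=0$.
\end{lemma}
\begin{proof}
Put $B=B(0,2\|a\|)$. The isometries from $L$ onto $L$ which map $\{a,-a\}$
onto itself form a group, and this group contains the map $\psi(z)=-z$. Define
elements $g_k$ of this group and points $w_k\in L$ by
\[
g_0=g,\qquad g_{k+1}=g_k^{-1}\circ\psi\circ g_k,\qquad w_k=g_k(0).
\]
Then $g_k(w_{k+1})=-w_k$. Define $h_k:L\to X$ by
\[
h_k(z)=\frac{w_k-g_k(z)}{2}.
\]
We have
\begin{equation}\label{ends}
h_k(0)=0,\qquad h_k(w_{k+1})=w_k,
\end{equation}
and for all $z,z'\in L$
\begin{equation}\label{half}
\|h_k(z)-h_k(z')\|\le\|2(h_k(z)-h_k(z'))\|=\|z-z'\|.
\end{equation}
Taking $z'=0$ we see that $h_k(B)\subset B$ and
\begin{equation}\label{mono}
\|w_0\|\le\|w_1\|\le\|w_2\|\le\cdots.
\end{equation}

Let $\eta>0$. We will find $k$ with $\|w_k\|\le\eta$. Take $\varepsilon$ for
$\eta$ as in Definition \ref{taut}, and a positive integer $m$ with
$\|a/m\|\le\varepsilon$. Put $n=2m$ and take $\delta$ for this $n$. Finally
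choose a positive integer $K$ with $K\delta\ge n^3\varepsilon$.

We join $0$ to $w_K$ by a chain of $n$ steps. Put
\[
z_i^{K}=
\begin{cases}
\frac im\,g_K(a),&0\le i\le m,\\[1mm]
g_K\left(\left(2-\frac im\right)a\right),&m\le i\le n.
\end{cases}
\]
The second expression is defined since the segment from $0$ to $a$ lies in
$B$, and the two expressions agree for $i=m$. We have $z_0^K=0$ and
$z_n^K=w_K$. Since $g_K$ is an isometry and $g_K(a)=\pm a$,
\[
\|z_i^K-z_{i-1}^K\|=\|a/m\|\le\varepsilon\qquad(1\le i\le n).
\]
Every $z_i^K$ is within distance $\|a\|$ of $g_K(a)$, so $z_i^K\in B$.

For $k=K-1,K-2,\dots,0$ define successively
\[
z_i^k=h_k(z_i^{k+1})\qquad(0\le i\le n).
\]
These points are well defined and lie in $B$, because $h_k(B)\subset B$. By
(\ref{ends}) and (\ref{half}), for every $0\le k\le K$ we have
\begin{equation}\label{steps}
z_0^k=0,\qquad z_n^k=w_k,\qquad
\|z_i^k-z_{i-1}^k\|\le\varepsilon\quad(1\le i\le n).
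\end{equation}
Put
\[
E_k=\sum_{0\le i<j\le n}\|z_j^k-z_i^k\|.
\]
This sum has at most $n^2$ terms, each at most $n\varepsilon$. Thus
$0\le E_k\le K\delta$, and there is $k$ with $0\le k<K$ and
$E_{k+1}-E_k\le\delta$. On the other hand, the equality in (\ref{half}) shows
that
\[
E_{k+1}-E_k=\sum_{0\le i<j\le n}
\left(\|2(z_j^k-z_i^k)\|-\|z_j^k-z_i^k\|\right).
\]
All the terms are non-negative, so every $z_j^k-z_i^k$ is $\delta$-flat.
Together with (\ref{steps}) this says that $z_0^k,\dots,z_n^k$ satisfy
(\ref{chain}). Therefore $\|w_k\|\le\eta$.

By (\ref{mono}) we obtain $\|g(0)\|=\|w_0\|\le\eta$. Since $\eta>0$ was
arbitrary, $g(0)=0$.
\end{proof}

In any abelian group with an invariant metric the maps $y\mapsto y_0-y$ are
isometries, because translation by $y+y'$ gives $d(-y,-y')=d(y',y)$. This is
all that the next lemma uses about the metric of the target.

\begin{lemma}\label{mid}
Let $X$ be a linear space with a taut $F$-norm and $Y$ a metric linear space.
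Let $T$ be an isometry from a set $U\subset X$ onto a set $V\subset Y$.
Suppose that $B(x,7r)\subset U$ and $B(T(x),7r)\subset V$, where $r>0$. Then
\[
T\left(\frac{u+v}{2}\right)=\frac{T(u)+T(v)}{2}
\]
for all $u,v\in B(x,r)$.
\end{lemma}
\begin{proof}
Put $c=(u+v)/2$ and $a=(u-v)/2$, so that $\|a\|\le\|u-v\|\le2r$. Let
\[
L_1=B(u,6r)\cap B(v,6r),\qquad L_2=B(T(u),6r)\cap B(T(v),6r).
\]
Then $L_1\subset U$ and $L_2\subset V$. Since $T$ is an isometry from $U$ onto
$V$, it follows that $T(L_1)=L_2$. The isometry $\sigma(y)=T(u)+T(v)-y$
interchanges $T(u)$ and $T(v)$, so it maps $L_2$ onto itself.

The set $L=L_1-c=B(a,6r)\cap B(-a,6r)$ satisfies $-L=L$, and it contains
$B(0,2\|a\|)$ since $3\|a\|\le6r$. The map
\[
g(z)=T^{-1}(\sigma(T(z+c)))-c
\]
is an isometry from $L$ onto $L$ which interchanges $a$ and $-a$. By Lemma
\ref{fix} we have $g(0)=0$, that is, $\sigma(T(c))=T(c)$. This is the desired
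equation.
\end{proof}

The following example marks a limit of the method.

\begin{example}\label{l0}
Let $L^0$ be the space of measurable functions on $[0,1]$ with the topology of
convergence in measure. No $F$-norm which defines this topology is taut.
Indeed, let $0<\eta<\|\chi_{[0,1]}\|$ and $\varepsilon>0$. There is $n$ such
that every function supported in an interval of length $1/n$ has $F$-norm at
most $\varepsilon$. For $t\ge1$ put $z_i=t\chi_{[0,i/n]}$. Each $\|z_j-z_i\|$
is a non-decreasing function of $t$ bounded by $n\varepsilon$. Hence, whatever
$\delta>0$ is, (\ref{chain}) holds for large $t$, although
$\|z_n-z_0\|>\eta$.
\end{example}

\section{Affine extensions of isometries}\label{ext}
In this section we pass from the local midpoint equation to an affine map on
the whole space.

\begin{theorem}\label{main}
Let $X$ be a locally pseudoconvex space with a concave $F$-norm or, more
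generally, a linear space with a taut $F$-norm. Let $Y$ be a metric linear
space. Suppose that $T$ is an isometry from a non-empty connected open set
$U\subset X$ onto an open set $V\subset Y$. Then there are a linear
homeomorphism $S$ from $X$ onto $Y$ and $y_0\in Y$ such that
\[
T(x)=S(x)+y_0\qquad(x\in U).
\]
In particular, every isometry from $X$ onto $Y$ is affine.
\end{theorem}
\begin{proof}
By Lemma \ref{concave} the $F$-norm of $X$ is taut in either case. Let
$x\in U$ and choose $r>0$ with $B(x,7r)\subset U$ and $B(T(x),7r)\subset V$.
Put $N=B(0,r)$ and $R(u)=T(x+u)-T(x)$ for $u\in U-x$. By Lemma \ref{mid}
\begin{equation}\label{jensen}
R\left(\frac{u+v}{2}\right)=\frac{R(u)+R(v)}{2}\qquad(u,v\in N).
\end{equation}
In particular $R(u/2)=R(u)/2$ for $u\in N$. The set $N$ is balanced and
absorbing. Hence for every $u\in X$ the vector
\[
S_x(u)=2^kR(2^{-k}u)
\]
is the same for all integers $k\ge0$ with $2^{-k}u\in N$, and this defines a
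map $S_x:X\to Y$ which agrees with $R$ on $N$. For $u,v\in X$ and large $k$,
(\ref{jensen}) gives
\[
S_x(u+v)=2^{k+1}R\left(\frac{2^{-k}u+2^{-k}v}{2}\right)=S_x(u)+S_x(v).
\]
Thus $S_x$ is additive. It is continuous at $0$, so it is continuous and
linear.

We show that $S_x$ is a homeomorphism onto $Y$. Since $T$ maps $B(x,r)$ onto
$B(T(x),r)$, the map $S_x$ carries $N$ isometrically onto the ball $B(0,r)$ of
$Y$. Both balls are absorbing, so $S_x$ is injective and surjective. Its
inverse is isometric near $0$, hence continuous.

Finally, if $\|x'-x\|<r$, then for all $u$ near $0$
\[
S_{x'}(u)=T(x'+u)-T(x')=S_x(x'-x+u)-S_x(x'-x)=S_x(u),
\]
so $S_{x'}=S_x$. As $U$ is connected, $S=S_x$ does not depend on $x$. The map
$T-S$ is locally constant on $U$, and therefore it is a constant $y_0$.
\end{proof}

When $U\ne X$, the extension is isometric near each point but need not be
isometric on the whole space.

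\begin{example}
Let $X=\mathbb R$ with the usual norm, and let $Y=\mathbb R$ with the concave
$F$-norm $\min\{1,|y|\}$. The identity map of the interval $(0,1)$ is an
isometry from an open subset of $X$ onto an open subset of $Y$. The spaces $X$
and $Y$ are not isometric, since the metric of $Y$ is bounded.
\end{example}

For isometries defined on all of $X$ the target need not even be assumed to be
a linear space.

\begin{cor}
Let $X$ be as in Theorem \ref{main} and let $G$ be an abelian group with an
invariant metric. If $T$ is an isometry from $X$ onto $G$ with $T(0)=0$, then
$T$ is a group isomorphism.
\end{cor}
\begin{proof}
Let $u,v\in X$ and put $c=(u+v)/2$. Apply Lemma \ref{fix} with $L=X$,
$a=(u-v)/2$ and
\[
g(z)=T^{-1}(T(u)+T(v)-T(z+c))-c.
\]
We obtain $2T(c)=T(u)+T(v)$. The same equation for the pair $u+v$ and $0$
reads $2T(c)=T(u+v)$. Hence $T(u+v)=T(u)+T(v)$.
\end{proof}

\section{Fr\'echet spaces and algebras}\label{app}
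We now turn to the metrics which are built from a sequence of seminorms. The
metric (\ref{fre}) is the case $\varphi_n(t)=2^{-n}t/(1+t)$ of the first
formula below.

\begin{cor}\label{frechet}
Let $(p_n)$ be a separating sequence of seminorms on a linear space $X$. Let
$\varphi_n:[0,\infty)\to[0,\infty)$ be non-zero continuous concave functions
with $\varphi_n(0)=0$ and $\sum_n\sup\varphi_n<\infty$. Give $X$ one of the
metrics
\[
\sum_{n=1}^{\infty}\varphi_n(p_n(x-y)),\qquad\max_n\varphi_n(p_n(x-y)).
\]
Then every isometry from a non-empty connected open subset of $X$ onto an open
subset of a metric linear space $Y$ is the restriction of an affine
homeomorphism from $X$ onto $Y$. In particular, a metric linear space is
isometric to $X$ if and only if it is linearly isometric to $X$.
\end{cor}
\begin{proof}
Each $\varphi_n$ is non-decreasing, subadditive and positive on $(0,\infty)$.
Hence both formulas define $F$-norms, and since $\sum_n\sup\varphi_n<\infty$
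their topology is that of the seminorms $p_n$. The first $F$-norm is concave.
The closed balls of the second are convex, so it is taut by Lemma \ref{other}.
In both cases Theorem \ref{main} applies.
\end{proof}

The seminorms need not increase with $n$, and nothing is assumed about the
normed spaces which they define. The corollary applies, for instance, to
$C(\mathbb R)$, to $C^k(\mathbb R^m)$, to $L^1_{\mathrm{loc}}(\mathbb R^m)$,
to countable products of Banach spaces, and to all linear subspaces of these.

For a unital topological algebra $A$ with unit $e_A$, let $A^{-1}$ be the
group of invertible elements and $A^{-1}_e$ the component of $e_A$ in
$A^{-1}$. For complex Banach algebras the next statement is contained in
\cite[Theorem 3.2]{h}.

\begin{cor}
Let $A$ and $B$ be unital topological algebras which are metric linear spaces,
and suppose that $A^{-1}$ and $B^{-1}$ are open. Suppose that $A$ is locally
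pseudoconvex and that its metric is given by a concave $F$-norm. Then every
isometry $T$ from $A^{-1}_e$ onto $B^{-1}_e$ is the restriction of an affine
isometry from $A$ onto $B$.
\end{cor}
\begin{proof}
Topological vector spaces are locally connected, so $A^{-1}_e$ and $B^{-1}_e$
are open. Write $T=S+y_0$ on $A^{-1}_e$ as in Theorem \ref{main}. Let
$a\in A$. For large $t>0$ we have $e_A+a/t\in A^{-1}_e$. The set $A^{-1}_e$ is
closed under multiplication by positive numbers, so it contains $te_A$ and
$te_A+a$. Therefore
\[
d(S(a),0)=d(T(te_A+a),T(te_A))=\|a\|,
\]
and $S$ is an isometry.
\end{proof}

\section{Generic $F$-norms}\label{gen}
Concavity is a special property of an $F$-norm, but the conclusion of Theorem
\ref{main} is typical. Let $X$ be a metrizable locally pseudoconvex space, and
let $\mathcal N(X)$ be the set of all continuous $F$-seminorms on $X$ with the
metric
\[
D(q,q')=\min\left\{1,\ \sup_{x\in X}|q(x)-q'(x)|\right\}.
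\]
This metric is complete, since a uniform limit of continuous $F$-seminorms is
again one.

\begin{theorem}\label{generic}
There is a dense $G_\delta$ subset of $\mathcal N(X)$ all of whose members are
taut $F$-norms which define the topology of $X$. For each of these $F$-norms,
every isometry from $X$ onto a metric linear space is affine.
\end{theorem}
\begin{proof}
We may assume that $X\ne\{0\}$. Let $(p_j)$ be a sequence of non-zero
$\alpha_j$-seminorms which defines the topology of $X$. For
$q\in\mathcal N(X)$ and positive integers $j$ and $m$ put
\[
\gamma_{j,m}(q)=\inf\left\{q(2x)-q(x):\frac1m\le p_j(x)\le1\right\}.
\]
The set $O_{j,m}=\{q:\gamma_{j,m}(q)>0\}$ is open, because
$|\gamma_{j,m}(q)-\gamma_{j,m}(q')|\le2D(q,q')$ when $D(q,q')<1$. It is also
dense. Indeed, for $q\in\mathcal N(X)$ and $\theta>0$ the function
$q'=q+\theta\min\{p_j,2\}$ belongs to $\mathcal N(X)$ and satisfies
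\[
D(q,q')\le2\theta,\qquad
\gamma_{j,m}(q')\ge\frac{\theta(2^{\alpha_j}-1)}{m}>0.
\]
By the Baire category theorem $\bigcap_{j,m}O_{j,m}$ is a dense $G_\delta$
set. Let $q$ belong to it, and write $\gamma_{j,m}=\gamma_{j,m}(q)$.

We show first that $q$ defines the topology. If $p_j(x)\ge1/m$, choose
$0<t\le1$ with $p_j(tx)=1/m$. Then
\[
q(x)\ge q(tx)\ge q(2tx)-q(tx)\ge\gamma_{j,m}.
\]
In other words,
\begin{equation}\label{small}
q(x)<\gamma_{j,m}\quad\text{implies}\quad p_j(x)<\frac1m.
\end{equation}
Since $q$ is continuous, it follows that $q$ is an $F$-norm which defines the
topology of $X$.

We show next that $q$ is taut. Given $\eta>0$, choose $m$ such that
$\max_{j\le m}p_j(x)\le1/m$ implies $q(x)\le\eta$. Take
$0<\varepsilon<\min_{j\le m}\gamma_{j,1}$ and, given $n$, take
$0<\delta<\min_{j\le m}\gamma_{j,mn}$. Suppose that $q(x)\le\varepsilon$ and
$q(2x)-q(x)\le\delta$, and let $j\le m$. Then $p_j(x)<1$ by (\ref{small}), and
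so $p_j(x)<1/(mn)$ by the definition of $\gamma_{j,mn}$. Thus, if
$z_0,\dots,z_n$ satisfy (\ref{chain}) for the $F$-norm $q$, then
$p_j(z_n-z_0)\le1/m$ for all $j\le m$, and $q(z_n-z_0)\le\eta$.

The last assertion now follows from Theorem \ref{main}.
\end{proof}

\end{document}
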